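# Vertex-reinforced random walks with symmetric interaction always converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prado and Rosales proved that their interacting vertex-reinforced random walks have limiting occupation frequencies for almost all parameters. They left open the case in which the fixed points form a continuum. We prove almost sure convergence for all parameters, with the optimal universal rate $O(1/\log n)$. We also show that the limit is always stable, characterise polynomial convergence, and determine the possible limits for generic parameters. Finally, we prove convergence at the same rate for Pemantle's vertex-reinforced random walk on every finite graph with symmetric weights.

## 1. Introduction and results

### 1.1 Interacting walks

In the model of [PR], walks $W^1,\dots,W^m$ move on complete graphs with finite vertex sets $V^1,\dots,V^m$. Index coordinates by pairs $a=(i,v)$ with $v\in V^i$. The coordinates of one walk form a *block*, and $a\sim b$ means that $a,b$ lie in the same block. Put $d_a=|V^i|$ and
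$$Z_a(n)=1+\#\{1\le k\le n:W^i(k)=v\},\qquad X_a(n)=\frac{Z_a(n)}{n+d_a}.$$
Thus $X(n)$ lies in a product of simplices $\mathcal D$. Let $R_{(i,v),(j,w)}=\rho^{ij}_v\mathbf 1_{v=w}$ and
$$\Phi(x)=\eta\cdot x+\tfrac12x\cdot Rx,\qquad g(x)=\nabla\Phi(x)=\eta+Rx.$$
Given the past, the walks jump independently, and $W^i(n+1)=v$ with probability $\pi_a(X(n))$, where
$$\pi_a(x)=\frac{x_ag_a(x)^\alpha}{\sum_{b\sim a}x_bg_b(x)^\alpha},\qquad\alpha>0.$$
The standing assumptions of [PR] imply that **$R$ is symmetric and $g>0$ on $\mathcal D$**. We assume nothing else about $R$ and $\eta$.

The main theorem of [PR] states that the limit set of $X$ is a.s. a connected subset of $\mathrm{Fix}(\pi)$. It gives convergence when certain determinants are nonzero, which makes $\mathrm{Fix}(\pi)$ finite. Convergence within a continuum of fixed points is posed there as an open question. Theorems 2 and 3 of [PR] exclude individual limits: boundary points that repel in a transverse direction, and hyperbolic unstable interior points. The subsequent papers [CP, PR2] extend the stochastic approximation method to geometric holding times and Markovian noise. To my knowledge the question has remained open.

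Call $p\in\mathcal D$ *stable* if

- **(S1)** $g_a(p)\le g_b(p)$ whenever $a\sim b$ and $p_b>0$;
- **(S2)** $p$ maximises $\Phi$ on the face $\{x\in\mathcal D:\operatorname{supp}x\subset\operatorname{supp}p\}$.

Call a stable point *strict* if the inequality in (S1) is strict whenever $p_a=0$.

**Theorem 1.** *For all parameters the following hold.*

*(a) Almost surely $X(n)$ converges to a point $X_\infty\in\mathrm{Fix}(\pi)$, and $|X(n)-X_\infty|=O(1/\log n)$. This rate is attained for some parameters.*

*(b) Almost surely $X_\infty$ is stable.*

*(c) Almost surely, $|X(n)-X_\infty|=O(n^{-\delta})$ for some $\delta>0$ if and only if $X_\infty$ is strict.*

*(d) Every local maximiser of $\Phi$ on $\mathcal D$ belongs to the support of the law of $X_\infty$. For every $R$ and $\alpha$, and all admissible $\eta$ outside a finite union of affine hyperplanes, this support is finite and equals the set of local maximisers.*

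The constants in almost sure rates may be random. Example 9 shows that the exceptional set in (d) is needed.

### 1.2 Pemantle's walk on an arbitrary graph

Now let $R$ be a nonzero symmetric nonnegative $d\times d$ matrix whose positive entries define a connected graph, with loops allowed. Fix $Y_0$ and initial weights $Z_v(0)>0$. The vertex-reinforced random walk is defined by
$$\mathbb P(Y_{n+1}=v\mid\mathcal F_n)=\frac{R_{Y_nv}Z_v(n)}{(RZ(n))_{Y_n}},\qquad Z_v(n)=Z_v(0)+\#\{1\le k\le n:Y_k=v\}.$$
Put $X(n)=Z(n)/\sum_vZ_v(n)$ and $\pi_v(x)=x_v(Rx)_v/(x\cdot Rx)$.

Pemantle [P] proved convergence when all off-diagonal entries of $R$ are positive and all principal submatrices are invertible. Without symmetry convergence can fail [B1]. Convergence is also known for particular graphs with unit weights, such as $\mathbb Z$ [T] and complete-like graphs [LV].

On general graphs, Benaïm and Tarrès [BT] proved convergence with positive probability near strictly stable equilibria. They conjectured that the occupation density converges to a stable equilibrium whenever the walk localises on a finite set. As they explain, averaging can break down because the relaxation time can be of order $n$.

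**Theorem 2.** *For every such $R$, almost surely $X(n)$ converges to a fixed point $X_\infty$ of $\pi$, and $|X(n)-X_\infty|=O(1/\log n)$. On an infinite locally finite graph, the occupation frequencies converge at this rate a.s. on the event that the range is finite.*

This proves the convergence assertion of that conjecture. Its assertions about stability and the range are not addressed here. The rate is optimal by [BT, Proposition 1].

### 1.3 Sources of ideas

Orbits of the unperturbed symmetric replicator equation converge [LA]. Proving convergence through a gradient inequality goes back to Łojasiewicz; see [Ta] for stochastic algorithms. Benaïm [B2] applies this method in the interior of the simplex and notes that his angle condition fails on the boundary.

Lemma 3 below is related to the exponents for squared variables in [OLPW]. Lemma 4 is inspired by the convex sets of [DI]. The two-copy argument in Lemma 7 resembles the coupling in [JGNKJ]. The martingale behind (8) is standard for reinforced walks [PV, T].

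Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. A deterministic convergence theorem

Both models have the form
$$\pi_a(x)=\frac{x_af(g_a)}{\bar f_a},\qquad \bar f_a=\sum_{b\sim a}x_bf(g_b),$$
where $f\ge0$ is $C^2$ and $f'>0$ on a compact interval containing all values of the $g_a$. For Theorem 2 there is one block, $\eta=0$ and $f(s)=s$. We work in a region where all $\bar f_a\ge c$. Define
$$\bar g_a=\sum_{b\sim a}x_bg_b,\qquad u_a=g_a-\bar g_a,\qquad J=\sum_ax_au_a^2,\qquad w_a=\frac{f(g_a)}{\bar f_a}-1.$$
The field $F(x)=\pi(x)-x$ has coordinates $F_a=x_aw_a$. Since $\bar f_a=f(\bar g_a)+O(J)$,
$$w_a=\gamma_au_a+O(J),\qquad \gamma_a=\frac1{\bar f_a}\int_0^1f'(\bar g_a+su_a)\,ds.\tag{1}$$
The functions $\gamma_a$ are Lipschitz and lie between two positive constants. Hence $\sqrt{x_a}\,|w_a|\le C\sqrt J$. Also
$$g\cdot F=\sum_{a}\sum_{b\sim a}\frac{x_ax_b(g_a-g_b)(f(g_a)-f(g_b))}{2\bar f_a}\ge cJ.\tag{2}$$

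**Lemma 3.** *There is a finite set $\Sigma\subset\mathbb R$ with $\operatorname{dist}(\Phi(x),\Sigma)\le CJ(x)^{2/3}$ on $\mathcal D$.*

*Proof.* For a set $S$ meeting every block, let $P_S$ be the polytope of $q\in\mathcal D$ such that $q_a=0$ off $S$ and $g_a(q)=g_b(q)$ for $a\sim b$ in $S$. The derivative of $\Phi$ along any segment in $P_S$ vanishes, so $\Phi$ is constant on $P_S$. Let $\Sigma$ be the set of these constants.

Put $\epsilon=J(x)^{1/3}$, which we may assume small, and $S=\{a:x_a>\epsilon\}$. Then $|u_a|\le\epsilon$ on $S$, so $x$ violates the equations of $P_S$ by at most $2\epsilon$. By compactness, $P_S\neq\emptyset$ for small $\epsilon$.

Hoffman's bound [H] says that the distance to a fixed nonempty polyhedron is at most a constant times the largest violation of its constraints. It gives $q\in P_S$ with $|q-x|\le C\epsilon$. Now
$$\Phi(q)-\Phi(x)=\sum_au_a(x)(q_a-x_a)+O(\epsilon^2).$$
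The terms with $a\in S$ are $O(\epsilon^2)$. For $a\notin S$ we have $x_a|u_a|\le\sqrt{x_aJ}\le\epsilon^2$. ∎

**Lemma 4.** *Given finitely many vectors $b_a$ in a Euclidean space $K$, there are $c>0$ and a norm $|\cdot|\le\|\cdot\|\le2|\cdot|$ with the following property. For each $y\ne0$ there is $v$ such that $\langle v,\cdot\rangle\le\|\cdot\|$, $\langle v,y\rangle=\|y\|$, and*
$$\langle b_a,v\rangle\langle b_a,y\rangle\ge c\,|y|\,|\langle b_a,v\rangle|\quad\text{for all }a.$$

*Proof.* Let $L$ range over the intersections of the subspaces $b_a^\perp$, including $K$ itself. Write $y_L$ for the orthogonal projection of $y$ on $L$. For small $\epsilon\in(0,\frac12)$ set
$$\|y\|=\max_L(1+\epsilon^{\dim L})^{1/2}|y_L|.$$
Let $L$ attain the maximum, put $l=\dim L$, and take $v=(1+\epsilon^l)^{1/2}y_L/|y_L|$. Comparison with $K$ gives $|y-y_L|\le\epsilon^{l/2}|y_L|$.

If $b_a\perp L$, then $\langle b_a,v\rangle=0$. Otherwise $L'=L\cap b_a^\perp$ has dimension $l-1$, and comparison with $L'$ gives
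$$|\langle b_a,y_L\rangle|=|(b_a)_L|\,|y_L-y_{L'}|\ge\tfrac12|(b_a)_L|\,\epsilon^{(l-1)/2}|y_L|.$$
There are finitely many pairs $(a,L)$, so for small $\epsilon$ this is at least $2|b_a||y-y_L|$. Thus $\langle b_a,y\rangle$ has the sign of $\langle b_a,v\rangle$ and modulus at least $c|y|$. ∎

**Proposition 5.** *Let $x(t)$ be a $C^1$ curve in $\mathcal D$ with all $\bar f_a\ge c$ and $|\dot x-F(x)|\le e^{-\delta t}$, where $\delta>0$. Then $x(t)$ converges to a fixed point $p$, and $|x(t)-p|=O(1/t)$. If $u_a(p)\ne0$ whenever $p_a=0$, the convergence is exponential.*

*Proof.* **Step 1: convergence.** Let $\nu(t)=J(x(t))+e^{-\delta t}$. Then $|\dot x|\le C\sqrt\nu$ and $|\dot x_a|\le Cx_a+e^{-\delta t}$. Differentiating $J$ therefore gives $|\dot\nu|\le C\nu$.

By (2), for a suitable $C_1$ the function $\Phi(x(t))-C_1e^{-\delta t}$ has derivative at least $c\nu$. Let $\Phi_*$ be its limit and put $G=\Phi_*-\Phi(x(t))+C_1e^{-\delta t}>0$. Then $\nu$ is integrable, and
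$$\nu(t)\le C\int_t^\infty\nu\le CG(t)\to0.$$
By Lemma 3, $\Phi_*\in\Sigma$ and $G\le C\nu^{2/3}$ for large $t$. Hence
$$-\dot G\ge cG^{3/2},\qquad-\frac{d}{dt}G^{1/4}\ge c\sqrt\nu\ge c|\dot x|.\tag{3}$$
It follows that $G$, $\nu$ and $\int_t^\infty\nu$ are $O(t^{-2})$, and that $\int_t^\infty\sqrt\nu=O(t^{-1/2})$. So $x(t)\to p$, with $J(p)=0$ and $|x-p|=O(t^{-1/2})$.

Let $S=\operatorname{supp}p$. The derivative of $\sqrt{x_a+e^{-\delta t}}$ is $O(\sqrt\nu)$, so $x_a=O(1/t)$ for $a\notin S$. For $a\in S$ we have $u_a=O(\sqrt\nu)=O(1/t)$. Let $I=\{a\notin S:u_a(p)=0\}$. For $a\notin S\cup I$ we have $x_a=O(\nu)$.

**Step 2: coordinates near $p$.** Let $E$ be the space of vectors supported on $S$ with zero block sums. Give it the inner product
$$\langle h,k\rangle=\sum_{a\in S}\frac{h_ak_a}{\gamma_a(p)p_a}.$$
For $a\in S$, the number $\gamma_a(p)$ depends only on the block of $a$. Let $K=\{k\in E:k\cdot Rh=0\text{ for all }h\in E\}$. For $a\notin S$, let $\xi_a$ be the $a$-th basis vector minus the restriction of $p$ to the block of $a$. Write
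$$x-p=y+z+\sum_{a\notin S}x_a\xi_a,\qquad y\in K,\quad z\in E\cap K^\perp.$$
Direct expansion gives
$$\Phi(x)-\Phi(p)=\tfrac12z\cdot Rz+\sum_{a\notin S}x_a\big(u_a(p)+O(|x-p|)\big),\tag{4}$$
$$k\cdot u(x)=k\cdot Rz+\sum_{a\notin S}x_a\,k\cdot R\xi_a\qquad(k\in E).\tag{5}$$
The form $R$ is nondegenerate on $E\cap K^\perp$. So (5) gives $|z|\le C(\sqrt\nu+\sum_{a\notin S}x_a)=O(1/t)$.

If $I=\emptyset$, then (4) gives $G\le C\nu$. Thus $G$ decays exponentially, and by (3) so does $|x-p|$. In the general case it remains to bound $y$.

**Step 3: a second-order equation.** Define $b_a\in K$ by $\langle b_a,k\rangle=k\cdot R\xi_a$ for $k\in K$. Since $k$ has zero block sums, $\langle k,y\rangle=\sum_{a\in S}k_ax_a/(\gamma_a(p)p_a)$. By (1) and (5),
$$\dot y=\sum_{a\in I}x_ab_a+O(|x-p|\sqrt\nu+\nu).$$
The integral of the error over $[t,\infty)$ is $O(1/t)$. Hence $\tilde y(t)=-\int_t^\infty\sum_{a\in I}x_ab_a$ is well defined, is $C^2$, tends to $0$, and equals $y+O(1/t)$.

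For $a\in I$,
$$u_a(x)=\xi_a\cdot g(x)+O(\sqrt\nu)=\xi_a\cdot R(x-p)+O(\sqrt\nu)=\langle b_a,\tilde y\rangle+O(1/t).$$
Therefore, for $t\ge t_0$,
$$\ddot{\tilde y}=\sum_{a\in I}x_a\gamma_a\big(\langle b_a,\tilde y\rangle+O(1/t)\big)b_a+O(e^{-\delta t}).\tag{6}$$

**Step 4: a maximum principle.** Take a large $A>t_0\|\tilde y(t_0)\|$, with the norm of Lemma 4. Suppose $\|\tilde y(t)\|-A/t$ is positive somewhere. Then it attains a positive maximum at some $t>t_0$.

Let $v$ be the vector given by Lemma 4 for $\tilde y(t)$. The function $s\mapsto\langle v,\tilde y(s)\rangle-A/s$ also has a maximum at $t$, so
$$\sum_{a\in I}x_a\langle v,b_a\rangle=-A/t^2,\qquad\langle v,\ddot{\tilde y}\rangle\le2A/t^3.$$
On the other hand $|\tilde y(t)|\ge A/(2t)$. For large $A$, (6) and Lemma 4 give
$$\langle v,\ddot{\tilde y}\rangle\ge\frac{cA}t\sum_{a\in I}x_a|\langle v,b_a\rangle|-\frac C{t^3}\ge\frac{cA^2-C}{t^3}.$$
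This is a contradiction for large $A$. Hence $\|\tilde y(t)\|\le A/t$. ∎

**Corollary 6.** *Suppose $X(n)\in\mathcal D$ has increments $O(1/n)$, all $\bar f_a(X(n))\ge c$, and for some $\delta\in(0,1)$*
$$X(n)=\frac1n\sum_{k<n}\pi(X(k))+O(n^{-\delta}).\tag{7}$$
*Then the conclusions of Proposition 5 hold for $X(n)$, with $t=\log n$.*

*Proof.* Let $\tilde\pi(s)$ interpolate $\pi(X(k))$ linearly. Fix $n_0$ and set
$$x(t)=e^{-t}\Big(n_0X(n_0)+\int_{n_0}^{e^t}\tilde\pi(s)\,ds\Big)\in\mathcal D.$$
Then $x(t)=X(\lfloor e^t\rfloor)+O(e^{-\delta t})$ and $\dot x=\tilde\pi(e^t)-x=F(x)+O(e^{-\delta t})$. Apply Proposition 5 with $\delta/2$, for large $t$. ∎

## 3. Proof of Theorem 1

### Convergence, (S1) and part (c)

The process $Z(n)-\sum_{k<n}\pi(X(k))$ is a martingale with bounded increments. By Azuma's inequality it is a.s. $O(n^{2/3})$. So (7) holds, and Corollary 6 gives the convergence and rate in (a). Sharpness is Example 8.

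The series $\sum_k(Z_a(k+1)-Z_a(k))/Z_a(k)$ has compensator $\sum_k(1+w_a(X(k)))/(k+d_a)$. Their difference is a martingale with second moment at most $\sum_j j^{-2}$, so it converges. The partial sums of the first series equal $\log Z_a(n)+O(1)$. Hence
$$\frac{\log X_a(n)}{\log n}\longrightarrow w_a(X_\infty)\quad\text{a.s.}\tag{8}$$
Since $X_a\le1$, we get $w_a(X_\infty)\le0$. By (1) and $J(X_\infty)=0$, this is (S1).

If strictness fails at $a$, then $X_a(n)\to0$ while $X_a(n)=n^{-o(1)}$. If strictness holds at every $a$, Corollary 6 gives a polynomial rate. This proves (c).

### Condition (S2)

A fixed point $p$ fails (S2) exactly when $h\cdot Rh>0$ for some $h$ in the space $E$ of Step 2. Countably many of the neighbourhoods in the next lemma cover all such points, so the lemma completes the proof of (b).

**Lemma 7.** *Such a point $p$ has a neighbourhood $U$ with $\mathbb P(X(k)\in U\text{ for all large }k)=0$.*

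*Proof.* Let $A=DF(p)$, acting on the tangent space of $\mathcal D$. By (1), $E$ is invariant under $A$ and $\langle Ah,k\rangle=k\cdot Rh$ on $E$. So $A$ has an eigenvector $e\in E$ with a positive eigenvalue. Choose a smaller $\lambda>0$ that is not the real part of an eigenvalue.

Let $h=h_++h_-$ be the spectral splitting at real part $\lambda$, and set
$$q_\pm(h)=\int_0^\infty|e^{\mp s(A-\lambda)}h_\pm|^2ds,\qquad q=Lq_+-q_-\quad(L\ge1).$$
The associated bilinear form satisfies $2q(h,Ah)\ge2\lambda q(h)+c|h|^2$.

Write $X(k+1)-X(k)=\Gamma_k(F(X(k))+\zeta_k)$. Here $\zeta_k$ is bounded and conditionally centred, and $\Gamma_k=k^{-1}\mathrm{Id}+O(k^{-2})$ is deterministic. At state $p$ the possible values of $\zeta$ span $E$, and $q_+(e)>0$. So we can fix $L$ such that $q(\zeta)$ has positive mean at $p$. By continuity, in a small convex neighbourhood $U$ this mean is at least $c$, and
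$$2q(x-x',F(x)-F(x'))\ge2\lambda q(x-x')+c|x-x'|^2\qquad(x,x'\in U).$$

From a common state at a large time $n$, run two independent copies $X,X'$. Put
$$h_k=X(k)-X'(k),\quad\beta_k=n(n/k)^{2\lambda},\quad Q_k=\beta_kq(h_k),\quad D_k=\frac{\beta_k}k\Big(|h_k|^2+\frac1k\Big).$$
While both copies are in $U$, expanding $q$ gives
$$\mathbb E[q(h_{k+1})\mid\mathcal F_k]\ge\Big(1+\frac{2\lambda}k\Big)q(h_k)+\frac ck\Big(|h_k|^2+\frac1k\Big).$$
Hence $\mathbb E[Q_{k+1}-Q_k\mid\mathcal F_k]\ge cD_k$. Moreover $|Q_{k+1}-Q_k|\le C\frac{\beta_k}k(|h_k|+\frac1k)$. As $\beta_k\le k$, these increments are bounded and their squares are at most $CD_k$.

For small $\epsilon,c'>0$, independent of $n$, the process
$$\exp\Big(-\epsilon Q_k+c'\sum_{n\le l<k}D_l\Big),$$
stopped when either copy leaves $U$, is therefore a supermartingale starting at $1$. If neither copy leaves, then $Q_k\to0$ and $\sum_lD_l\ge\sum_{l\ge n}\beta_l/l^2\ge1/(1+2\lambda)$. Thus
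$$\mathbb P(X(k)\in U\ \forall k\ge n\mid\mathcal F_n)^2\le e^{-c'/(1+2\lambda)}<1$$
for all large $n$. By Lévy's zero–one law, each event $\{X(k)\in U\ \forall k\ge n_0\}$ is null. ∎

### Part (d)

Let $p$ be a local maximiser. Then $J(p)=0$, and Lemma 3 gives $0\le\Phi(p)-\Phi\le CJ^{2/3}$ near $p$.

Every finite history has positive probability, so $|X(n_0)-p|\le C/n_0$ with positive probability. Take $n_0$ large. With conditional probability at least $1/2$, the martingale $Z(n)-Z(n_0)-\sum_{n_0\le k<n}\pi(X(k))$ has norm at most $n^{2/3}$ for all $n\ge n_0$. The curve of Corollary 6 then satisfies $|\dot x-F(x)|\le e^{-t/4}$ from time $t_0=\log n_0$ on.

While this curve stays near $p$, (3) holds with $\Phi_*=\Phi(p)$. Its length is therefore at most $CG(t_0)^{1/4}$, which tends to $0$ as $n_0\to\infty$. So the curve never leaves the neighbourhood, and $X_\infty$ is arbitrarily close to $p$ with positive probability.

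For the generic statement, let $S$ meet every block and let $S'\supset S$. Consider the affine map
$$(x,\lambda)\mapsto(\lambda_a-(Rx)_a)_{a\in S'},$$
where $x$ is supported on $S$ with block sums $1$, and $\lambda$ is constant on blocks. Its domain has dimension $|S|$. Its image is a proper affine subspace unless $S'=S$ and the map is injective.

Exclude all $\eta$ whose restriction to some $S'$ lies in such a proper image. Then each $S$ is the support of at most one fixed point, and every stable point is strict. By (4), a strict stable point is a local maximiser. Now apply (b). ∎

### Examples

**Example 8 (sharpness).** Take one walk on two vertices, with $\alpha=1$, $\eta=(2,2)$ and $R=\operatorname{diag}(-1,0)$. The only stable point has $x_1=0$, and $w_1=-x_1/2+O(x_1^2)$. By (8), $X_1(n)=n^{-o(1)}$. The curve of Corollary 6 thus satisfies $\frac d{dt}(1/x_1)\to\frac12$, and $X_1(n)\sim2/\log n$ a.s.

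**Example 9 (a limit that is not a local maximiser).** Take $V^i=\{0,i\}$ for $i=1,2$, with $\alpha=1$ and $\eta\equiv4$. Let $\rho_0^{11}=-1$, $\rho_0^{12}=\rho_0^{21}=-2$ and $\rho_0^{22}=1$, with all other $\rho$ zero. In terms of the frequencies $s_i$ of vertex $0$,
$$\Phi=8+\tfrac12(s_2^2-4s_1s_2-s_1^2),$$
so the origin is not a local maximiser. Near the origin, up to factors $1+o(1)$, the drifts of $s_1$ and $s_2$ are $-s_1(s_1+2s_2)/4$ and $-s_2(2s_1-s_2)/4$.

For small $\epsilon$ and large $t$, the drift points into the moving region $\{1/t\le s_1\le\epsilon,\ s_2\le s_1/10\}$ along its three sides, with margin $ct^{-2}$. A curve with error $e^{-t/4}$ cannot leave this region. As in the proof of (d), $X_\infty$ is the origin with positive probability.

## 4. Proof of Theorem 2

We shall verify (7). The main task is to exclude bottlenecks between frequently visited vertices. Behind a bottleneck, each side would follow a differential equation that predicts its total normalised local time very accurately. We show that the randomness of the crossings makes such accuracy too unlikely.

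### 4.1 Normalised local times

The process $Y$ is a random walk with nondecreasing conductances $\mu_{uv}(n)=R_{uv}Z_u(n)Z_v(n)$. Put $\mu_u=\sum_v\mu_{uv}$. Every arrival at $u$ comes from a neighbour, so
$$\mu_u\ge\kappa Z_u^2\tag{9}$$
for a constant $\kappa>0$. In particular $X\cdot RX\ge\kappa/d$.

For a process $H$ write $H[s,t]=H(t)-H(s)$ and $\Delta H(n)=H[n,n+1]$. Define
$$B_u(n)=\sum_{l<n}\frac{\mathbf 1\{Y_l=u\}}{\mu_u(l)},\qquad B=\sum_uB_u,\qquad\Lambda=\sum_u\log Z_u.$$

**Lemma 10.** *Let $s\le t$ be stopping times such that $Y_s=i$ and $Y_n\in U$ for $s\le n<t$, where $i\in U$. Then*
$$\mathbb E\big[B[s,t]\mid\mathcal F_s\big]\le|U|!\;\mathbb E\big[B_i[s,t]\mid\mathcal F_s\big].$$

*Proof.* We use induction on $|U|$, the case $|U|=1$ being trivial. A jump from $i$ to $u\in U\setminus\{i\}$ at step $n<t$ begins an excursion, which ends at the next visit to $i$ or at time $t$.

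The excursion contains at most one jump from $u$ to $i$, and $\mu_{ui}$ is nondecreasing. So its expected contribution to $B_u$ is at most $1/\mu_{iu}(n)$. By induction, its expected contribution to $B$ is at most $(|U|-1)!/\mu_{iu}(n)$.

The initial jump has conditional probability $\mu_{iu}(n)\Delta B_i(n)$. Summing over $n$ and $u$ gives the factor $1+(|U|-1)(|U|-1)!\le|U|!$. ∎

For large $k$, let $T_k$ be the first time that $\max_vZ_v\ge2^k$. Then $2^{k-1}\le T_k\le d2^k$, and the vertex $Y_{T_k}$ has weight at least $2^k$. Write $\mathbb P_k,\mathbb E_k$ for conditioning on $\mathcal F_{T_k}$.

By (9), $B_u[s,\infty]\le C/Z_u(s)$. Also $\mathbb E[\Delta\Lambda\mid\mathcal F_n]\le CZ_{Y_n}\Delta B$. Lemma 10 therefore gives
$$\mathbb E_kB[T_k,\infty]\le C2^{-k},\qquad\mathbb E_k\Lambda[T_k,T_{k+\ell}]\le C\ell.\tag{10}$$
By Markov's inequality and Borel–Cantelli, a.s. for all large $s$,
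$$B[s,\infty]\le(\log s)^2/s.\tag{11}$$

### 4.2 Electrical estimates

Fix $i\ne j$. Let $\phi_n$ be the voltage defined by $\phi_n(i)=0$ and
$$\sum_v\mu_{uv}(n)(\phi_n(v)-\phi_n(u))=\mathbf 1_{u=i}-\mathbf 1_{u=j}.$$
We use the following standard facts [LP]. The effective resistance $r_n=r_n^{ij}=\phi_n(j)$ is nonincreasing in the conductances. It equals the Dirichlet energy of $\phi_n$, and $0\le\phi_n\le r_n$. By Kirchhoff's spanning forest formula, $\phi_n(v)$ is a ratio of polynomials in the conductances with nonnegative coefficients and degree at most $d$.

One step multiplies each conductance by a factor in $[1,e^{2\Delta\Lambda}]$. Hence
$$|\phi_{n+1}-\phi_n|\le Cr_n\Delta\Lambda,\qquad r_t\ge r_se^{-2\Lambda[s,t]}.$$

Put $D=B_i-B_j$ and $\Delta M(n)=\phi_n(Y_{n+1})-\phi_n(Y_n)-\Delta D(n)$. Then $M$ is a martingale, with
$$|\Delta M|\le r_n,\qquad\mathbb E[(\Delta M)^2\mid\mathcal F_n]\le r_n\Delta B.\tag{12}$$
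Telescoping gives
$$|D[s,t]+M[s,t]|\le Cr_s(1+\Lambda[s,t]).\tag{13}$$

Apply Doob's inequality and (10) to the martingale $\sum\Delta M/\sqrt{r_n}$ after each $T_k$. By Borel–Cantelli, a.s. its oscillation after any large time $s$ is at most $C\log s/\sqrt s$. Summation by parts and (13) then give
$$|D[s,t]|\le C\log s\,\big(\sqrt{r_s/s}+r_s\big)\qquad(s\le t\le s^2).$$

Now $Z_v[s,t]=\sum_{s\le n<t}\mu_v\Delta B_v+O(1)$, and $\mu_v$ is nondecreasing with $\mu_v(t)\le Ct^2$. Sum by parts once more. Almost surely, for all large $s$, all $s\le t\le s^2$ and all $i,v$ (with $r^{ii}=0$),
$$Z_v[s,t]=\sum_{s\le n<t}\mu_v(n)\Delta B_i(n)+O\Big(1+t^2\log s\,\big(\sqrt{r_s^{iv}/s}+r_s^{iv}\big)\Big).\tag{14}$$

### 4.3 Local times cannot be predicted too accurately

**Lemma 11.** *Given $c_0>0$, there are $p_0,K_0,\ell_0>0$ with the following property. Fix $k\ge K_0$ and a history up to $T_k$. Put $r=r^{ij}_{T_k}$ and $\omega=\min(2^{-k},\sqrt{r2^{-k}})$, and suppose that $r\min(\mu_i,\mu_j)\ge K_0$ at time $T_k$. For any numbers $a_i,a_j\ge c_02^{-k}$, the event*
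$$A=\{|B_v[T_k,\infty]-a_v|\le p_0\omega\text{ for }v=i,j\}$$
*satisfies $\mathbb P_k\big(\mathbb P_{k+\ell}(A)\le2^{-\ell/4}\big)\ge p_0$ for all $\ell\ge\ell_0$.*

*Proof.* It suffices to find a pair $(H,a)$ among $(B_i,a_i)$, $(B_j,a_j)$, $(D,a_i-a_j)$, and a number $\omega'\ge\omega$, such that
$$\mathbb P_k(|H[T_k,\infty]-a|\ge4p_0\omega')\ge2p_0,\qquad\mathbb E_{k+\ell}|H[T_{k+\ell},\infty]|\le C2^{-\ell/2}\omega'.\tag{15}$$
Indeed, for large $\ell$ we then have $|H[T_k,T_{k+\ell}]-a|\ge3p_0\omega'$ with probability at least $p_0$. On that event, $A$ requires $|H[T_{k+\ell},\infty]|\ge p_0\omega'$, and Markov's inequality applies.

By (10), condition (15) holds with $H=B_v$, $\omega'=2^{-k}$ and small $p_0$ whenever
$$\mathbb P_k\big(B_v[T_k,\infty]\le c_02^{-k}/2\big)\ge c\quad\text{for some }v\in\{i,j\}.\tag{16}$$

Using (10), fix $\ell_1$ with $\mathbb P_{k+\ell_1}(B[T_{k+\ell_1},\infty]>c_02^{-k}/4)\le1/8$. Let $\chi=2^{-k}/r$. A large constant $\chi_0$ will be fixed in Case 1.

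**Case 1: $\chi\ge\chi_0$.** Here $\omega=\sqrt{r2^{-k}}=r\sqrt\chi$. Put $M_*=M[T_k,\infty]$. By (10) and (12), $\mathbb E_kM_*^2\le Cr2^{-k}$.

For any $\chi\ge1$, split time at $T_{k'}$, where $k'=k+\lceil\log_2\chi\rceil$. Use (13) before $T_{k'}$ and (12) after it, together with (10). This gives
$$\mathbb E_k|D[T_k,\infty]+M_*|\le Cr(1+\log\chi).\tag{17}$$
Hence $\mathbb E_k|D[T_k,\infty]|\le C\sqrt{r2^{-k}}$. For $\chi<1$ the same bound follows from (10), so it holds after every history. Applied at $T_{k+\ell}$, it gives the second half of (15) for $H=D$ and $\omega'=\omega$.

By (16), we may assume $\mathbb P_k(B_j[T_k,\infty]>c_02^{-k}/2)\ge1/2$. For a suitable constant $L$, the following then has probability at least $1/4$:
$$B_j[T_k,T_{k+\ell_1}]\ge c_02^{-k}/4\quad\text{and}\quad\Lambda[T_k,T_{k+\ell_1}]<L.$$
Let $\sigma$ be the first $n\ge T_k$ at which $n=T_{k+\ell_1}$, or $\Lambda[T_k,n]\ge L$, or $|M[T_k,n]|\ge\omega$. Put $M'=M[T_k,\sigma]$, so that $|M'|\le2\omega$.

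We claim that $\mathbb E_kM'^2\ge c\omega^2$. This is clear if $\mathbb P_k(|M'|\ge\omega)\ge1/8$. Otherwise $\mathbb E_kB_j[T_k,\sigma]\ge c_02^{-k}/32$. Since $\phi_n(i)=0$ and $\phi_n(j)=r_n$,
$$\mathbb E[(\Delta M)^2\mid\mathcal F_n]=2r_n\Delta B_j+\mathbb E[\phi_n(Y_{n+1})^2-\phi_n(Y_n)^2\mid\mathcal F_n]-(\Delta D)^2.$$
Sum up to $\sigma$, telescope the middle term, and use $|\Delta D|\le r/K_0$. We obtain
$$\mathbb E_kM'^2\ge\omega^2\Big(\frac{c_0e^{-2L}}{16}-\frac{C(1+L)}{\chi}-\frac C{K_0}\Big).$$
This proves the claim for all large $\chi_0$ and $K_0$, with $c$ independent of them.

Consequently $\mathbb E_k|M_*|\ge\mathbb E_k|M'|\ge c\omega$. As $M_*$ is centred, every real $a$ satisfies
$$\mathbb E_k|M_*+a|\ge c(\omega+|a|),\qquad\mathbb E_k(M_*+a)^2\le C(\omega+|a|)^2.$$
The Paley–Zygmund inequality gives $\mathbb P_k(|M_*+a|\ge c\omega)\ge c$. The right side of (17) is an arbitrarily small multiple of $\omega$ when $\chi_0$ is large. This proves (15), and we now fix $\chi_0$.

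**Case 2: $\chi<\chi_0$.** Consider the edges whose conductance at time $T_k$ is at least $d\chi_02^k$. Let $U$ be the component of $Y_{T_k}$ in this subgraph. Since $r>2^{-k}/\chi_0$, some $v\in\{i,j\}$ lies outside $U$.

For large $k$, (9) shows that $Y_{T_k}$ is incident to such an edge, possibly a loop. Hence so is every vertex of $U$. Deleting the edges that leave $U$ thus reduces each $\mu_u(T_k)$, $u\in U$, by a factor of at most $d$.

Continue the reinforced walk from $T_k$ with those edges deleted, and mark its quantities by a superscript $U$. It satisfies (9) with a smaller uniform constant, and hence also (10). So for a constant $L'$, with probability at least $1/2$ its path up to $T_{k+\ell_1}$ increases $B^U$ by at most $L'2^{-k}$ and $\Lambda$ by at most $L'$.

On such a path, the likelihood ratio of the original walk to the restricted walk is
$$\prod_n\frac{\mu^U_{Y_n}}{\mu_{Y_n}}\ge\exp\Big(-\sum_n(\mu_{Y_n}-\mu^U_{Y_n})\Delta B^U\Big)\ge\exp(-d^2\chi_0e^{2L'}L').$$
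So the original walk avoids $v$ until $T_{k+\ell_1}$ with probability at least $c$. The choice of $\ell_1$ now gives (16). ∎

### 4.4 There are no bottlenecks

**Proposition 12.** *There is $\theta>0$ such that a.s., for all large $n$, any two vertices of weight at least $n^{1-\theta}$ are joined by a path of edges of conductance at least $n^{1+\theta}$.*

*Proof.* Let $\epsilon_0>0$ be a small constant, fixed in Step 2. Put $\epsilon_l=10^{-l}\epsilon_0$ and $\theta=\epsilon_{d^2+2}$. Let $N$ range over the numbers $\exp((1+\theta)^q)$, $q\in\mathbb N$.

Consider a path satisfying (11) and (14) on which the assertion fails at some $n\in[N,N^{1+\theta}]$, with $N$ large. There is then a cut whose edges have conductance at most $N^{1+3\theta}$ up to time $n$, and each side of which contains a vertex with $Z_v(n)\ge N^{1-\theta}$.

**Step 1: choosing a window.** Call an edge *strong* if its conductance is at least $N^{3/2}$. Each edge becomes strong at most once. So for some $\epsilon=\epsilon_l$ with $0\le l\le d^2$, the set of strong edges is constant on the interval
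$$[s,t]=\big[\lceil N^{1-\epsilon}\rceil,\lceil N^{1-\epsilon/10}\rceil\big].$$
Note that $\theta\le\epsilon/100$.

Each side of the cut has a vertex of weight at least $t/\log^3t$ at time $t$. Otherwise, with $b=dt/\log^3t$, the total weight of one side grows from at most $b$ to at least $3b$ between times $t$ and $n$. This requires at least $b$ visits at which $\mu_u\le Cb^2+dN^{1+3\theta}\le Cb^2$. Then $B[t,\infty]\ge c/b$, contradicting (11).

Choose such vertices $i,j$ on opposite sides. By (9), each is incident to a strong edge. Together with the bound on the cut, this gives
$$\mu_i(s),\mu_j(s)\ge N^{3/2},\qquad r_t^{ij}\ge d^{-2}N^{-1-3\theta}\ge N^{-1-\epsilon/10}.\tag{18}$$

**Step 2: predicting the local times.** Let $U$ be the component of $i$ in the graph of strong edges at time $s$. Let $R_U$ and $Z_U$ denote restrictions to $U$. Solve
$$z_v'(\beta)=z_v(R_Uz)_v\quad(v\in U),\qquad z(0)=Z_U(s),$$
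and let $\tau_i\in(0,\infty]$ be the blow-up time. This defines $\tau_i$ on every history, as an $\mathcal F_s$-measurable variable.

Use the $\ell^1$ norm. On our path every vertex of $U$ is incident to a strong edge, so (9) gives $z\cdot R_Uz\ge c|z|^2$ at $\beta=0$. The ratio $z\cdot R_Uz/|z|^2$ is nondecreasing, by differentiation and Cauchy–Schwarz. Since $|z|'=z\cdot R_Uz$, we get $\tau_i<\infty$ and
$$\frac c{\tau_i-\beta}\le|z(\beta)|\le\frac C{\tau_i-\beta}.\tag{19}$$

Put $\beta_h=B_i[s,h]$. Then $\Delta\beta_h\le N^{-3/2}$, and $\beta_h\le N^{-1+2\epsilon}$ by (11). For $v\in U$ we have $r_s^{iv}\le dN^{-3/2}$, and the edges leaving $U$ have conductance below $N^{3/2}$. So (14) gives, for $s\le h\le t$,
$$Z_v[s,h]=\sum_{s\le l<h}Z_v(l)\,(R_UZ_U(l))_v\,\Delta\beta_l+O(N^{4/5}).$$

We show by induction on $h\in[s,t]$ that $\beta_h<\tau_i$ and $e_h:=|Z_U(h)-z(\beta_h)|\le N^{9/10}$. Suppose this holds before $h$. Then (19) and $\Delta\beta\le N^{-3/2}$ give $\tau_i-\beta_h\ge c/N$. Thus $|z|\le CN$ on $[0,\beta_h]$, and
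$$\int_0^{\beta_h}|z|\le C\log(1+CN\beta_h)\le C\epsilon\log N.$$
The total Euler discretisation error for $z$ is at most $CN^3\sum(\Delta\beta_l)^2\le CN^{1/2+2\epsilon}$. Hence
$$e_h\le CN^{4/5}+C\sum_{s\le l<h}\big(|z(\beta_l)|+N^{9/10}\big)e_l\,\Delta\beta_l.$$
Gronwall's inequality yields $e_h\le CN^{4/5+C\epsilon}$, with $C$ independent of $\epsilon_0$. For $\epsilon_0$ small and $N$ large, this closes the induction.

In particular $|z(\beta_h)|\le2h$ and $|z(\beta_t)|\ge t/(2\log^3t)$. The same argument applies to $j$. By (19) and (11), there is a deterministic $c_1>0$ such that, for $v=i,j$,
$$\tau_v-B_v[s,h]\ge c_1/h\quad(s\le h\le t),\qquad|B_v[s,\infty]-\tau_v|\le N^{-1+\epsilon/5}.\tag{20}$$

**Step 3: the prediction is unlikely.** For fixed $N,\epsilon,i,j$, let $\mathcal E$ be the event that (18) and (20) hold. Consider $k$ with $2s\le2^k\le N^{1-3\epsilon/4}$, so that $s\le T_k\le t$. The event $\mathcal E$ implies the $\mathcal F_{T_k}$-measurable conditions
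$$\mu_v(T_k)\ge N^{3/2},\qquad r^{ij}_{T_k}\ge N^{-1-\epsilon/10},\qquad a_v:=\tau_v-B_v[s,T_k]\in[c_12^{-k}/d,\infty)$$
for $v=i,j$.

If these fail, then $\mathbb P_{k+\ell}(\mathcal E)=0$. If they hold, Lemma 11 applies with $c_0=c_1/d$ and $\omega\ge N^{-1+3\epsilon/10}$. For large $N$, (20) then shows that $\mathcal E$ implies the event $A$ of that lemma. In both cases
$$\mathbb P_k\big(\mathbb P_{k+\ell}(\mathcal E)\le2^{-\ell/4}\big)\ge p_0.$$

Take $\ell=\lceil\sqrt{\log N}\rceil$. There are at least $c\sqrt{\log N}$ admissible values of $k$ spaced $\ell$ apart. Stopping at the first of them for which $\mathbb P_{k+\ell}(\mathcal E)\le2^{-\ell/4}$ gives
$$\mathbb P(\mathcal E)\le2^{-\ell/4}+(1-p_0)^{c\sqrt{\log N}}.$$
This is summable over our sequence of $N$ and the finitely many $\epsilon,i,j$. Borel–Cantelli completes the proof. ∎

### 4.5 Conclusion

Let $n$ be large, let $n\le t\le2n$, and let $i$ be a vertex of maximal weight at time $n$. For each $v$, split $[n,t]$ at the first time, if any, at which $Z_v\ge(2n)^{1-\theta}$.

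Before that time, both the increment of $Z_v$ and the sum $\sum\mu_v\Delta B_i$ are $O(n^{1-\theta}\log^2n)$, by (11). From that time on, Proposition 12 gives $r^{iv}\le dn^{-1-\theta}$, and we apply (14). Altogether,
$$Z_v[n,t]=\sum_{n\le l<t}\mu_v(l)\Delta B_i(l)+O(n^{1-\theta/3}).$$

Let $\mu=\sum_v\mu_v$. Summing over $v$ shows that the partial sums of $\mu\Delta B_i-1$ on $[n,2n]$ are $O(n^{1-\theta/3})$. Now $\mu_v=\pi_v(X)\mu$, and $\pi_v(X(l))$ has increments $O(1/n)$. Summation by parts gives
$$Z_v[n,t]=\sum_{n\le l<t}\pi_v(X(l))+O(n^{1-\theta/3}).$$
Adding over dyadic intervals proves (7). Corollary 6 now proves the theorem for finite graphs.

On an infinite graph, let $U$ be a finite connected set containing $Y_0$ and at least one edge. Every path in $U$ is at least as likely for the walk restricted to $U$ as for the original walk. So the conclusion holds a.s. on the event that the range lies in $U$. There are countably many such $U$. ∎
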